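\documentclass[letterpaper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Span}{span}

\title{Duffin--Schaeffer examples without primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, elementary proof of a theorem of Hesseling and
  Ram\'irez: one function $\psi$ can make the set of inhomogeneously
  $\psi$-approximable numbers null for all parameters in a given
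  countable set $Y$, and full for all parameters in a given countable
  set that avoids $\Span_\QQ(\{1\}\cup Y)$. The original proof rests on
  extensions of Rogers's theorem, of Vinogradov's equidistribution
  theorem, and of the prime number theorem for arithmetic
  progressions. We replace all three by a second moment argument, run at
  the squares of continued fraction denominators. The argument also
  gives Ram\'irez's conjecture on dynamically defined covering systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Examples with prescribed inhomogeneous parameters}

Let $\mu$ be Lebesgue measure, and let $\norm{\cdot}$ be the sup-norm
distance to the nearest integer point. Given $\psi:\NN\to\RR_{\geq 0}$
and $\gamma\in\RR$, put
\[
  W(\psi,\gamma)=\{x\in[0,1]:\norm{qx-\gamma}<\psi(q)
  \text{ for infinitely many } q\in\NN\}.
\]

For nonincreasing $\psi$, divergence of $\sum\psi(q)$ forces this set to
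have full measure, by Khintchine~\cite[1924]{Khintchine} when $\gamma=0$
and by Sz\"usz~\cite[1958]{Szusz} in general. For arbitrary $\psi$ it
does not. The first example, with $\gamma=0$, is due to Duffin and
Schaeffer~\cite[1941]{DS}. Ram\'irez~\cite[2017]{Ramirez} built examples
that serve countably many parameters at once. Assuming a conjecture about
covering systems, he could also arrange full measure at countably many
other parameters. Hesseling and Ram\'irez~\cite[2026]{HR} removed the
assumption, obtaining the following result.

\begin{theorem}[{Hesseling--Ram\'irez, \cite[Theorem~1.1]{HR}}]\label{thm:main}
  Suppose that $Y$ and $Z$ are countable subsets of $\RR$ and that $Z$ is
  disjoint from $\Span_\QQ(\{1\}\cup Y)$. Then some
  $\psi:\NN\to\RR_{\geq0}$ satisfies
  \[
    \mu(W(\psi,y))=0\ \text{ for all } y\in Y,
    \qquad
    \mu(W(\psi,z))=1\ \text{ for all } z\in Z.
  \]
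\end{theorem}

Our purpose is to give a simpler proof. Its only inputs are the
convergence Borel--Cantelli lemma, the Cauchy--Schwarz inequality,
uniform approximation by trigonometric polynomials, and the fact that for
irrational $z$ there are infinitely many reduced fractions $b/q$ with
\begin{equation}\label{eq:convergent}
  \Bigl|z-\frac bq\Bigr|<\frac1{2q^2}.
\end{equation}
(One of any two consecutive convergents will do~\cite[Theorem~183]{HW}.)

\subsection{Real residue systems with Bohr-set moduli}

Throughout, a \emph{periodic} set or function on $\RR$ is a measurable
one having a positive integer period. We write $\langle f\rangle$ for the
mean of a bounded periodic function over a period, and
$d(E)=\langle\mathbf 1_E\rangle$ for the density of a periodic set. For
$n\in\NN$, $\gamma\in\RR$, $\by\in\RR^k$, and $\eps>0$, let
\[
  R_n^\gamma(\eps)=n\gamma+n\ZZ+(-\eps,\eps),
  \qquad
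  N(\by,\eps)=\{n\in\NN:\norm{n\by}<\eps\}.
\]
In the language of~\cite{HR}, a finite union of sets of the first kind is
a \emph{real residue system}. The second set is a \emph{Bohr set}.
Theorem~\ref{thm:main} will follow quickly from the next statement.

\begin{theorem}[Covering with Bohr-set moduli]\label{thm:cover}
  Let $\by=(y_1,\dots,y_k)\in\RR^k$, let
  $z\in\RR\setminus\Span_\QQ\{1,y_1,\dots,y_k\}$, and let
  $0<\eps\leq1/4$. Then
  \[
    \lim_{X\to\infty}
    d\Biggl(\bigcup_{\substack{n\in N(\by,\eps)\\ n\leq X}}
    R_n^z(\eps)\Biggr)=1 .
  \]
\end{theorem}

The corresponding step in~\cite{HR} reaches density $1/3$, after which
mixing and a divergence Borel--Cantelli lemma are used to get full
measure. That step compares the system with the one for $z=0$, through an
extension of Rogers's theorem. At $z=0$, common factors of the moduli
create large overlaps, so the moduli are taken to be prime. This is what
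calls for Vinogradov's theorem and the prime number theorem in Bohr
sets. Moreover, Hauke~\cite[Appendix~A]{HR} shows that any set of moduli
with bounded pairwise gcds and divergent reciprocal sum contains a dilate
of a set of primes with divergent reciprocal sum.

We keep $z$ in place and allow large gcds, because the irrationality of
$z$ already controls the overlaps. If $\gcd(m,n)=g$, then $R_m^z(\eps)$
and $R_n^z(\eps)$ are disjoint unless $\norm{(m-n)z/g}<1/(2g)$. For
$m,n\leq q^2$, with $q$ as in~\eqref{eq:convergent}, this saves a factor
of order $g$, which is enough to bound a second moment
(Lemma~\ref{lem:second}). A first moment estimate
(Lemma~\ref{lem:first}) then shows that later moduli always cover a
definite part of whatever the earlier ones have missed.

\subsection{Further discussion}

Several ingredients are borrowed. The blocks in Section~\ref{sec:main}
are Ram\'irez's adaptation~\cite{Ramirez} of those of Duffin and
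Schaeffer, and that section is essentially his conditional proof
of~\cite[Theorem~2]{Ramirez}. The disjointness criterion above is
familiar in inhomogeneous approximation; see Yu~\cite[Lemma~4.1]{Yu}, and
Kim~\cite{Kim} for a related exclusion of large gcds. The count in runs
of length $q$ is the classical one from the proof of Weyl's inequality,
and Lemma~\ref{lem:first} uses Weyl's proof of equidistribution. Passing
from a second moment bound to full measure by way of asymptotic
independence is also a known principle; compare Beresnevich, Hauke, and
Velani~\cite{BHV}. What we add is the bound of Lemma~\ref{lem:second} at
the scales $q^2$, valid for every irrational number, and its use in
proving Theorem~\ref{thm:cover}. No result of these papers is needed
below.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:cover}]
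  We may assume that $Y$ and $Z$ are nonempty, by adding $0$ to $Y$ and a
  number outside the span to $Z$. List them as $y_1,y_2,\dots$ and
  $z_1,z_2,\dots$, with repetitions allowed, and put $\eps_k=4^{-k}$. By
  Theorem~\ref{thm:cover}, a long enough finite initial segment $B_k$ of
  $N((y_1,\dots,y_k),\eps_k)$ has the property that the sets
  \[
    U_k^\gamma=\bigcup_{n\in B_k}R_n^\gamma(\eps_k)
  \]
  satisfy $d(U_k^{z_j})>1-\eps_k$ for all $j\leq k$. On the other hand,
  if $j\leq k$ then $\norm{ny_j}<\eps_k$ for all $n\in B_k$. Hence
  $U_k^{y_j}\subseteq\ZZ+(-2\eps_k,2\eps_k)$, and
  $d(U_k^{y_j})\leq4\eps_k$.

  Choose, for $k=1,2,\dots$ in turn, a common multiple $P_k$ of the
  elements of $B_k$ so large that the block $\{P_k/n:n\in B_k\}$ lies
  above all earlier blocks. Define
  \[
    \psi(P_k/n)=\eps_k/n\qquad(k\in\NN,\ n\in B_k),
  \]
  and let $\psi$ vanish elsewhere. The inequality
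  $\norm{(P_k/n)x-\gamma}<\eps_k/n$ says exactly that
  $P_kx\in R_n^\gamma(\eps_k)$. Since the blocks are finite and disjoint,
  \[
    W(\psi,\gamma)=\limsup_{k\to\infty}A_k^\gamma,
    \qquad\text{where}\quad
    A_k^\gamma=\{x\in[0,1]:P_kx\in U_k^\gamma\}.
  \]
  Also $\mu(A_k^\gamma)=d(U_k^\gamma)$, because $P_k$ is a period of
  $U_k^\gamma$. For $y\in Y$ we get $\sum_k\mu(A_k^y)<\infty$, so
  $\mu(W(\psi,y))=0$ by the Borel--Cantelli lemma. For $z\in Z$ we get
  $\mu(W(\psi,z))\geq\limsup_k\mu(A_k^z)=1$.
\end{proof}

From now on, fix $\by$, $z$, and $\eps$ as in Theorem~\ref{thm:cover},
and abbreviate $R_n=R_n^z(\eps)$. In particular, $z$ is irrational. The
letter $X$ denotes a positive integer.

\section{Overlaps in real residue systems}

\begin{lemma}[Second moment]\label{lem:second}
  For infinitely many $X$,
  \[
    \sum_{m,n\leq X}mn\,d(R_m\cap R_n)\leq21X^2 .
  \]
\end{lemma}

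\begin{proof}
  Since $d(R_n)=2\eps/n$, the terms with $m=n$ contribute at most $X^2$.

  Let $m>n$, and write $g=\gcd(m,n)$ and $m-n=gh$. The intervals of $R_m$
  and $R_n$ centered at $mz+r$ and $nz+s$, where $r\in m\ZZ$ and
  $s\in n\ZZ$, can meet only if
  \[
    |ghz+r-s|<2\eps\leq1/2 .
  \]
  As $g$ divides $r-s$, this requires $\norm{hz}<1/(2g)$. It also
  determines the integer $r-s$, hence $r$ modulo both $m$ and $n$, hence
  $r$ modulo $mn/g$. So at most one interval of $R_m$ in each period
  $mn/g$ meets $R_n$, and $mn\,d(R_m\cap R_n)\leq g$. A given pair
  $(g,h)$ arises from at most $X/g$ pairs $n<m\leq X$, since $g\mid n$.
  Therefore
  \begin{equation}\label{eq:reduction}
    \sum_{m,n\leq X}mn\,d(R_m\cap R_n)\leq X^2+2X\sum_{g\geq1}T_g,
  \end{equation}
  where $T_g=\#\{1\leq h\leq X/g:\norm{hz}<1/(2g)\}$.

  Now take $X=q^2$, where $b/q$ is a reduced fraction
  satisfying~\eqref{eq:convergent}. Then
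  \begin{equation}\label{eq:spacing}
    \norm{hz}\geq\frac1q-\frac{h}{2q^2}>\frac1{2q}\qquad(1\leq h<q).
  \end{equation}
  If $g>q$, then $X/g<q$, and~\eqref{eq:spacing} gives $T_g=0$. If
  $g\leq q$, cover the range of $h$ by $\lceil q/g\rceil\leq2q/g$ runs of
  $q$ consecutive integers. By~\eqref{eq:spacing}, the points
  $hz\bmod1$ from one run are more than $1/(2q)$ apart, so at most
  $2q/g+1\leq3q/g$ of them lie in an arc of length $1/g$. Thus
  \[
    \sum_{g\geq1}T_g\leq\sum_{g\leq q}\frac{6q^2}{g^2}
    \leq\pi^2X\leq10X,
  \]
  and the lemma follows from~\eqref{eq:reduction}.
\end{proof}

\section{Equidistribution along Bohr sets}

The weight $w(n)=\max\{0,\,1-\norm{n\by}/\eps\}$ takes values in $[0,1]$
and vanishes outside $N(\by,\eps)$. We use it to form the periodic
function
\[
  F_X=\frac1X\sum_{n\leq X}w(n)\,n\,\mathbf 1_{R_n}.
\]

\begin{lemma}[First moment]\label{lem:first}
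  There is a constant $c=c(k,\eps)>0$ such that every periodic set $E$
  satisfies
  \[
    \liminf_{X\to\infty}\,\langle F_X\mathbf 1_E\rangle\geq c\,d(E).
  \]
\end{lemma}

\begin{proof}
  Let $L\in\NN$ be a period of $E$. The function
  $f(t)=\mu(E\cap(t-\eps,t+\eps))$ is continuous, has period $L$, and has
  mean $2\eps\,d(E)$. Modulo $nL$, the set $R_n$ consists of $L$ disjoint
  intervals, centered at $n(z+a)$ for $a=1,\dots,L$. Hence
  \begin{equation}\label{eq:first}
    \langle F_X\mathbf 1_E\rangle
    =\frac1L\sum_{a=1}^L\frac1X\sum_{n\leq X}w(n)f(n(z+a)).
  \end{equation}

  We claim that if $u$ is continuous on $\RR^k/\ZZ^k$, and $v$ is
  continuous on $\RR/L\ZZ$ with mean zero, then for each integer $a$,
  \[
    \frac1X\sum_{n\leq X}u(n\by)\,v(n(z+a))\to0\qquad(X\to\infty).
  \]
  By uniform approximation, it is enough to check this for
  $u(\mathbf x)=e^{2\pi i\,\mathbf h\cdot\mathbf x}$ and
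  $v(t)=e^{2\pi ijt/L}$, with $\mathbf h\in\ZZ^k$ and
  $j\in\ZZ\setminus\{0\}$. In that case the sum is geometric. It is
  bounded, because the hypothesis on $z$ gives
  $\mathbf h\cdot\by+j(z+a)/L\notin\ZZ$. This proves the claim. Since
  $w(n)$ is a continuous function of $n\by\bmod 1$, we may apply it
  in~\eqref{eq:first} with $v=f-2\eps\,d(E)$, obtaining
  \[
    \langle F_X\mathbf 1_E\rangle
    =2\eps\,d(E)\cdot\frac1X\sum_{n\leq X}w(n)+o(1).
  \]

  Finally, divide $\RR^k/\ZZ^k$ into $K=\lceil2/\eps\rceil^k$ cubes of
  side at most $\eps/2$. One cube contains $n\by$ for at least $X/K$
  integers $n\leq X$. Subtracting the least of these from the others
  produces at least $X/K-1$ integers in $[1,X]$ of weight at least
  $1/2$. The lemma therefore holds with $c=\eps/K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
  Let $E_X$ be the complement in $\RR$ of the union in the statement.
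  These periodic sets decrease with $X$, so $d(E_X)$ decreases to a limit
  $\eta$. We must show that $\eta=0$.

  Fix $M\in\NN$, and let $X\geq M$ be as in Lemma~\ref{lem:second}. Since
  $0\leq w\leq1$, that lemma gives $\langle F_X^2\rangle\leq21$. The
  function $F_X$ vanishes on $E_X$, so by the Cauchy--Schwarz inequality,
  \[
    \langle F_X\mathbf 1_{E_M}\rangle^2
    =\langle F_X\mathbf 1_{E_M\setminus E_X}\rangle^2
    \leq21\,d(E_M\setminus E_X)
    \leq21\,(d(E_M)-\eta).
  \]
  Let $X\to\infty$ through such values. By Lemma~\ref{lem:first},
  \[
    c^2\,d(E_M)^2\leq21\,(d(E_M)-\eta).
  \]
  As $c$ does not depend on $M$, letting $M\to\infty$ gives
  $c^2\eta^2\leq0$. Hence $\eta=0$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. We end with two
by-products.

\begin{remark*}
  Setting $w(n)=0$ for finitely many $n$ changes $F_X$ by $O(1/X)$. So
  Theorem~\ref{thm:cover} still holds if the moduli are required to
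  exceed any given bound. This gives Ram\'irez's
  conjecture~\cite[Conjecture~17]{Ramirez}: in the notation used there,
  our moduli are the numbers $n_m+1$, and $w_i=-y_i$.
\end{remark*}

\begin{remark*}
  The density in Theorem~\ref{thm:cover} is continuous in $z$ and
  nondecreasing in $X$. By Dini's theorem, it tends to $1$ uniformly on
  compact sets that avoid the span. Replacing the points $z_j$ in
  Section~\ref{sec:main} by such sets shows that Theorem~\ref{thm:main}
  holds whenever $Z$ is a countable union of compact sets disjoint from
  $\Span_\QQ(\{1\}\cup Y)$. In particular, $Z$ may be taken to have full
  Lebesgue measure.
\end{remark*}

\end{document}
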